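\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\ul}{\mathrm{uloc}}

\begin{document}

\begin{center}\large\bf
Solvability, uniqueness and analyticity for the Burgers equation\\
with the critical dissipation and rough data
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{135mm}\footnotesize
{\sc Abstract.}
We determine exactly which data admit a weak solution of the critical Burgers equation, and show that each of them admits a global solution that is analytic in space and time. The problem is globally well posed for derivatives of uniformly continuous functions, which include all of $B^0_{\infty,\infty}$ and $L^1$. Weak solutions in $L^2(0,T;\bmo)$, and hence bounded weak solutions, are unique without any entropy condition. This uniqueness fails in $B^0_{\infty,q}$ for every $q>2$. For every integrable datum, the solution and all its spatial derivatives are asymptotic to those of a multiple of the Poisson kernel.
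\end{minipage}
\end{center}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{B}
\begin{cases}
\partial_tu+\Lambda u+u\partial_xu=0,& t>0,\ x\in\R,\\
u(0,x)=u_0(x),& x\in\R,
\end{cases}
\end{equation}
for real valued $u$, where $\Lambda=(-\partial_x^2)^{1/2}$. The equation is invariant under $u\mapsto u(\lambda t,\lambda x)$. Thus $L^\infty$ and $B^0_{\infty,q}$ have the critical regularity, while $L^p$ with $p<\infty$ is supercritical.

Global well-posedness is known in $H^{1/2}$ and in $\dot B^{1/p}_{p,1}$, $p<\infty$ (see \cite{DDL,KNS,MW}). Bounded data have a unique entropy solution \cite{Al}, which is smooth for $t>0$ (see \cite{AB,CC,Si}). Iwabuchi \cite[Theorem 1.1]{Iw} treated data satisfying
\begin{equation}\label{tail}
u_0\in B^0_{\infty,\infty},\qquad \lim_{j\to\infty}\|\phi_j*u_0\|_{L^\infty}=0,
\end{equation}
where $\phi_j$ are the Littlewood--Paley kernels. He obtained a solution that is analytic in space and time, and unique in $C_tB^0_{\infty,\infty}\cap\widetilde L^\infty_tB^0_{\infty,\infty}\cap\widetilde L^1_tB^1_{\infty,\infty}$. Condition \eqref{tail} already excludes a jump. Below the critical regularity, Kiselev--Nazarov--Shterenberg \cite{KNS} constructed solutions for periodic data in $L^p$, $1<p<\infty$, and left their uniqueness open.

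For the dissipation $\Lambda^\gamma$, bounded weak solutions are unique if $\gamma>1$ \cite{DGV}, and need not be unique if $\gamma<1$ \cite{AA}. For $\gamma=1$, the uniqueness theorems for large data known to us require an entropy condition or additional regularity.

Concerning large times, convergence to the Poisson kernel is proved in \cite{Iw} for integrable data satisfying \eqref{tail}. Albritton--Beekie \cite{AB} describe the behavior of bounded solutions with limits at infinity.

We first fix the function spaces and the notion of solution.

\medskip\noindent
{\bf Definition} (Function spaces).
Let $\{\phi_j\}_{j\ge0}$ be an inhomogeneous dyadic decomposition, with $\phi_0$ the low frequency part. The norms of $B^s_{p,q}$ and $\widetilde L^r(0,T;B^s_{p,q})$ are the $\ell^q$ norms of $2^{sj}\|\phi_j*f\|_{L^p}$ and $2^{sj}\|\phi_j*u\|_{L^r(0,T;L^p)}$. With $I$ an interval and $f_I$ the mean of $f$ on $I$, put
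\[
\|f\|_{L^1_\ul}=\sup_{|I|=1}\int_I|f|,\qquad
\|f\|_\bmo^2=\sup_{|I|\le1}\frac1{|I|}\int_I|f-f_I|^2+\sup_{|I|=1}\int_I|f|^2 .
\]
Finally, let
\[
X=\{F' \mid F \text{ is uniformly continuous on }\R\},\qquad
\|F'\|_X=\sup_{|x-y|\le1}|F(x)-F(y)| .
\]

The space $X$ contains $\bmo$, $L^p$ for $1\le p\le\infty$, $B^{-1}_{\infty,1}$, and $B^s_{\infty,\infty}$ for $s>-1$. The space $\bmo$ contains $L^\infty$ and $B^0_{\infty,2}$.

\medskip\noindent
{\bf Definition} (Weak solutions).
Let $u_0\in B^s_{\infty,\infty}$ for some $s\in\R$. A function $u$ is a weak solution of \eqref{B} on $(0,T)$ if
\begin{equation}\label{L2}
\sup_{|I|=1}\int_0^T\!\!\int_Iu^2\,dx\,dt<\infty
\end{equation}
and $\iint(u\varphi_t+\frac12u^2\varphi_x-u\Lambda\varphi)+\langle u_0,\varphi(0)\rangle=0$ for all $\varphi\in C_c^\infty([0,T)\times\R)$.

\medskip
We write $e^{-t\Lambda}f=P_t*f$ with the Poisson kernel $P_t(x)=t/(\pi(t^2+x^2))$. By \eqref{L2}, test functions whose derivatives are all $O(|x|^{-2})$ are admissible. Testing with $e^{-(t-\tau)\Lambda}\varphi$ shows that the weak formulation is equivalent to
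\begin{equation}\label{Duh}
u(t)=e^{-t\Lambda}u_0-\partial_xN[u](t),\qquad
N[u](t):=\frac12\int_0^te^{-(t-\tau)\Lambda}u(\tau)^2\,d\tau .
\end{equation}
We use \eqref{Duh} to define $u(t)$ for every $t$. Our main result is as follows.

\begin{thm}\label{T1}
Let $u_0\in X$.

{\rm(i)} There is a global weak solution $u\in C([0,\infty);X)$ that is real analytic in $(t,x)\in(0,\infty)\times\R$ and bounded for $t\ge\tau$, for each $\tau>0$. The map $u_0\mapsto u$ is continuous from $X$ to $C([0,T];X)$. If $u_0\in B^s_{\infty,\infty}$ with $s>-1$, then $u\in L^2(0,T;L^\infty)$ for all $T$.

{\rm(ii)} Any weak solution with datum $u_0$ that belongs to
\[
L^2(0,T;\bmo)\qquad\text{or to}\qquad C([0,T];X)\cap L^2_{\rm loc}((0,T];\bmo)
\]
coincides with $u$.

{\rm(iii)} If $u_0\in B^0_{\infty,q}$, $1\le q\le\infty$, then $u\in\widetilde L^\infty(0,\infty;B^0_{\infty,q})\cap\widetilde L^1(0,T;B^1_{\infty,\infty})$ for all $T$. With $A=\|u_0\|_{B^0_{\infty,\infty}}$ and an absolute constant $C$,
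\begin{equation}\label{exp}
\|\partial_x^ku(t)\|_{L^\infty}\le(Ce^{CA}/t)^k\,k!\qquad(t>0,\ k\ge1).
\end{equation}
Moreover $u\in C([0,\infty);B^0_{\infty,q})$ if $q<\infty$ or if \eqref{tail} holds.

{\rm(iv)} If $u_0\in L^1$ and $M=\int u_0$, then for all $\alpha\ge0$ and $1\le p\le\infty$
\begin{equation}\label{large}
\lim_{t\to\infty}t^{\alpha+1-\frac1p}\big\|\Lambda^\alpha\big(u(t)-MP_t\big)\big\|_{L^p}=0 .
\end{equation}
\end{thm}

\noindent{\bf Remark.}
The uniqueness class of \cite{Iw} is contained in $L^2(0,T;L^\infty)$. So Theorem \ref{T1} contains \cite[Theorem 1.1]{Iw} and removes \eqref{tail} from it. Part (ii) shows that every bounded weak solution is the entropy solution and is analytic. It also gives the uniqueness left open in \cite{KNS}: two periodic solutions that are smooth for $t>0$ and attain the same datum in $L^p$ coincide.

\medskip
The next theorem identifies all admissible data.

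\begin{thm}\label{T2}
Let $u_0\in B^s_{\infty,\infty}$ for some $s\in\R$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a weak solution on some interval $(0,T)$.
\item[(b)] $u_0=g+F'$, where $g\in L^\infty$ and $F\in L^1_\ul$ is bounded below and lower semicontinuous, with values in $(-\infty,\infty]$.
\item[(c)] There is a global weak solution that is real analytic for $t>0$.
\end{enumerate}
In particular, every element of $B^s_{p,q}$ admits a weak solution if and only if $s>\frac1p-1$, or $s=\frac1p-1$ and $q=1$. Every finite measure admits an analytic solution satisfying \eqref{large}, with $M$ its total mass.
\end{thm}

Parts (ii) and (iii) of Theorem \ref{T1} are sharp in the following sense.

\begin{thm}\label{T3}
{\rm(i)} For each $\e\in(0,1]$ there is a non-smooth periodic stationary weak solution $f$. It satisfies \eqref{tail}, lies in $L^p_{\rm loc}$ for all $p<\infty$, and obeys $\|f\|_{B^0_{\infty,q}}\le C_q\e$ for all $q>2$. Hence weak solutions are unique in $C([0,T];B^0_{\infty,q})$ if and only if $q\le2$.

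{\rm(ii)} There is a nonzero weak solution with $u_0=0$ that is analytic for $t>0$ and satisfies $\|u(t)\|_{L^\infty}\le Ct^{-1/2}$. Hence uniqueness fails in $L^r(0,T;L^\infty)$ for every $r<2$.

{\rm(iii)} For $u_0=-A\sin x$ with $A$ large, $\sup_{t>0}t\|\partial_xu(t)\|_{L^\infty}\ge ce^{A/2\pi}$, where $c>0$ is absolute.
\end{thm}

We comment on the proofs. The main new tool is Proposition \ref{ent}, an $L\log L$ estimate for $\rho_t+(b\rho)_x+\Lambda\rho=0$ that requires no smallness or continuity of $b$. Its proof is a Littlewood--Paley type computation with harmonic extensions. The theorem of De Philippis--Rindler \cite{DR} on singular parts of measures suggested that such an estimate should hold. We combine it with the adjoint method of Evans \cite{Ev}.

Existence rests on two classical facts: the comparison principle for the primitive of $u$, and Oleinik's inequality $u_x\le1/t$ (see \cite{AA} for fractional dissipation). We use them in the manner of nonlinear interpolation \cite{Ta}. The gradient bound adapts the moduli of continuity of \cite{KNV,KNS,Ki} and the nonlinear maximum principle of Constantin--Vicol \cite{CV}. For Lipschitz data, an upper bound exponential in $\|u_0\|_{L^\infty}$ is already in \cite{KNS}.

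Lower semicontinuous data and the solution in Theorem \ref{T3}(ii) have inviscid counterparts in \cite{BJ} and \cite{LP}. The construction in Theorem \ref{T3}(i) is modeled on the iterative construction of inner functions \cite{Ale}. For the Navier--Stokes equations, non-uniqueness through singular stationary solutions appears in \cite{CH,Fu}, and a threshold $q=2$ appears in \cite{CLY}. Our method uses the primitive of $u$, and we claim nothing about the quasi-geostrophic equation, which is also treated in \cite{Iw}.

Section 2 contains the entropy estimate and some maximum principles. Section 3 proves existence and analyticity, and Section 4 proves uniqueness. Section 5 treats the solvability criterion and the examples, and Section 6 the large time behavior.

\section{Preliminary}

From now on $\|\cdot\|$ is the $L^\infty(\R)$ norm, and $C_b^\infty$ denotes smooth functions with all derivatives bounded. We fix an even mollifier $\eta\ge0$ supported in $[-1,1]$ with $\eta(0)>0$, and write $f_\e=\eta_\e*f$. For $f=F'$ we put
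\[
[f]=\sup F-\inf F .
\]
Then $\|f\|_X\le\min\{\|f\|,[f]\}$. If $f\in X$ and $\e\le1$, then $f_\e\in C_b^\infty$ and $[f-f_\e]\le2\|f\|_X$, and $[f-f_\e]\to0$ as $\e\to0$. We recall that
\begin{equation}\label{Lam}
\Lambda f(x)=\frac1\pi\int_0^\infty\frac{2f(x)-f(x+z)-f(x-z)}{z^2}\,dz .
\end{equation}

\begin{prop}[Entropy estimate]\label{ent}
Let $\rho,m\in C([0,T];W^{k,1}(\R))$ for all $k$. Suppose that $\rho\ge0$, $\int\rho\,dx=1$ and $\rho_t+m_x+\Lambda\rho=0$. Then, with $\Phi(\rho)=(1+\rho)\log(1+\rho)-\rho$,
\[
\int_0^T\!\!\int\Phi(\rho)\,dx\,dt\le2\int\Phi(\rho(0))\,dx+T+\frac12\int_0^T\!\!\int\frac{m^2}{1+\rho}\,dx\,dt .
\]
\end{prop}

\begin{proof}
Extend $\rho$ and $m$ harmonically to $y>0$ by convolution with $P_y$. The equation becomes $\rho_t+m_x=\rho_y$. Put $r=1+\rho$, $b=m/r$, and define functions of $(t,y)$ by
\[
\mathcal E=\int\Phi(\rho)\,dx,\qquad \mathcal A=\int\frac{m^2}{2r}\,dx,\qquad J=\int b\rho_x\,dx .
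\]
Since $\Phi'(\rho)=\log r$, we have $\mathcal E_t-\mathcal E_y=-\int m_x\log r\,dx=J$.

Let $\nabla$ and $\Delta$ act in $(x,y)$. Harmonicity gives $\Delta\Phi(\rho)=|\nabla\rho|^2/r$ and $\Delta(m^2/2r)=r|\nabla b|^2$. Therefore
\[
\mathcal E_{yy}=\int\frac{|\nabla\rho|^2}r\,dx,\qquad
\mathcal A_{yy}=\int r|\nabla b|^2dx,\qquad
J_y=\int(b_y\rho_x-b_x\rho_y)\,dx ,
\]
and hence $|J_y|\le\frac12(\mathcal E_{yy}+\mathcal A_{yy})$. As $y\to\infty$, the quantities $J$, $\mathcal E_y$ and $\mathcal A_y$ tend to zero. So $|J|\le-\frac12(\mathcal E_y+\mathcal A_y)$, which gives $2\mathcal E_t\le\mathcal E_y-\mathcal A_y$. Integration over $0<y<1$ yields
\[
2\frac d{dt}\int_0^1\mathcal E\,dy+\mathcal E(t,0)\le\mathcal E(t,1)+\mathcal A(t,0).
\]
Here $\mathcal E\ge0$ and $\mathcal E(t,1)\le\frac12\|P_1\|_{L^2}^2\le1$. Jensen's inequality gives $\mathcal E(0,y)\le\mathcal E(0,0)$. It remains to integrate in time.
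\end{proof}

\begin{lem}\label{max}
Let $Z$ be continuous on $[0,T]\times\R$ and absolutely continuous in $t$, with $Z,Z_x,Z_{xx}$ bounded. If $b$ is bounded and $Z_t+bZ_x+\Lambda Z\le\kappa(t)$ with $0\le\kappa\in L^1$, then $\sup Z(t)\le\sup Z(0)+\int_0^t\kappa$.
\end{lem}

\begin{proof}
The function $w=(1+x^2)^{1/4}$ has $w'$ and $\Lambda w$ bounded, and $Z_x$, $\Lambda Z$ are continuous. By \eqref{Lam}, if $0<\delta'\ll\delta$, the maximum of $Z-\int_0^t\kappa-\delta t-\delta'w$ cannot occur at a positive time. Let $\delta',\delta\to0$.
\end{proof}

Part (ii) of the next lemma is a variant of the lower bound in \cite{CV}.

\begin{lem}\label{elem}
Let $f\in C_b^\infty$.

{\rm(i)} If $f'\le K$ with $K \geq 0$, and $g\in L^\infty$, then $\|f\|\le\|g\|+\sqrt{2K[f-g]}$.

{\rm(ii)} If $|f(x)-f(y)|\le\beta+\lambda|x-y|$ for all $x,y$, and $f'(x_0)=\|f'\|=G\ge\lambda$, then $\Lambda f'(x_0)\ge4(G-\lambda)^2/(\pi\beta)$.
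\end{lem}

\begin{proof}
(i) We may assume $K>0$. If $f(x_0)=\|g\|+d$ with $d>0$, then the integral of $f-g$ over $[x_0-d/K,x_0]$ is at least $d^2/2K$. For negative values use the interval to the right of $x_0$.

(ii) The function $E(z)=2Gz-f(x_0+z)+f(x_0-z)$ satisfies $E(z)\ge(2(G-\lambda)z-\beta)_+$ for $z>0$. Integration by parts in \eqref{Lam} gives $\Lambda f'(x_0)=\frac2\pi\int_0^\infty E(z)z^{-3}dz$. Inserting the lower bound proves the claim.
\end{proof}

A \emph{smooth solution} on a time interval is a solution in $C_b^\infty(I\times\R)$ for every compact subinterval $I$. When we consider the first contact of a smooth solution with a barrier, we treat suprema in $x$ as attained. This is legitimate: translates along a maximizing sequence have a subsequence converging in $C^\infty_{\rm loc}$, and the limit is a smooth solution with the same bounds.

\begin{lem}\label{loc}
For $g\in C_b^\infty$ there is a unique smooth solution $u(t)=S_tg$ on $[0,1/\|g'\|)$. As long as it remains smooth,
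\begin{equation}\label{ole}
\|u(t)\|\le\|g\|,\qquad u_x\le\frac1t,\qquad \|u_x(t)\|\le2\|g'\|\ \text{ if }\ 2t\|g'\|\le1 .
\end{equation}
Two such solutions $u_i=S_tg_i$ satisfy
\begin{equation}\label{gr}
\|u_1(t)-u_2(t)\|\le\|g_1-g_2\|\exp\int_0^t\|\partial_xu_2\|\,d\tau .
\end{equation}
If $g_1-g_2=F'$ with $F$ bounded, then $V=e^{-t\Lambda}F-N[u_1]+N[u_2]$ satisfies
\begin{equation}\label{V}
V_x=u_1-u_2,\qquad V_t+\tfrac12(u_1+u_2)V_x+\Lambda V=0,\qquad \inf F\le V\le\sup F .
\end{equation}
In particular $[u_1(t)-u_2(t)]\le[g_1-g_2]$.
\end{lem}

\begin{proof}
Differentiation of the equation gives
\begin{equation}\label{dk}
(\partial_t+u\partial_x+\Lambda)\partial_x^ku=-\sum_{j=1}^k\binom kj\partial_x^ju\,\partial_x^{k+1-j}u .
\end{equation}
The maximum principle for $k=0,1$ yields \eqref{ole} and $\|u_x(t)\|\le\|g'\|/(1-t\|g'\|)$. For $k\ge2$ the right side is linear in $\partial_x^ku$, so all derivatives are bounded inductively on compact subintervals of $[0,1/\|g'\|)$. These bounds are unchanged if a viscosity $\nu u_{xx}$ is added. The viscous problem is solved by the contraction principle, and $\nu\to0$ gives existence.

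Lemma \ref{max} and Gronwall's inequality give \eqref{gr}, and hence uniqueness. The identities in \eqref{V} follow from \eqref{Duh}, and the bounds from Lemma \ref{max}.
\end{proof}

\section{Global solvability and analyticity}

The following gradient bound depends only on the distance from $u$ to a Lipschitz solution, and not on the size of $u$.

\begin{prop}\label{grad}
Let $u,\bar u$ be smooth solutions on $[0,T]$ with $\|\bar u_x\|\le2/T$ and $\|u-\bar u\|\le B$. Then $\|u_x(T)\|\le Ce^{CB}/T$ with an absolute constant $C$.
\end{prop}

\begin{proof}
By scaling let $T=2$. The difference $w=u-\bar u$ solves $w_t+uw_x+\Lambda w=-w\bar u_x$. Put
\[
\omega(t,\xi)=\frac1{10}+2B(1-t)_++\frac1{20}\log\Big(1+\frac\xi\ell\Big),\qquad \ell=\frac{e^{-40B}}{400(B+1)} .
\]
We claim that $|w(t,x)-w(t,y)|\le\omega(t,|x-y|)$. This holds with a margin at $t=0$. At a first contact we have $w(x)-w(y)=\omega(\xi)$ with $\xi=|x-y|>0$. Since $\omega(\xi)\le2B$, it follows that $\xi\le1/(400(B+1))$.

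The function $E(h)=\omega(\xi)-w(x+h)+w(y+h)$ is nonnegative, and
\[
E(h)+E(h+x-y)=2\omega(\xi)-w(2x-y+h)+w(y+h)\ge2\omega(\xi)-\omega(2\xi).
\]
Integrate this over $h$ between $y-x$ and $0$. Using $\omega(2\xi)\le\omega(\xi)+\frac1{20}\log2$ and $\omega\ge\frac1{10}$, we get
\[
\Lambda w(x)-\Lambda w(y)=\frac1\pi\int_\R\frac{E(h)}{h^2}\,dh\ge\frac{2\omega(\xi)-\omega(2\xi)}{\pi\xi}\ge\frac{\omega(\xi)}{5\xi}.
\]
Also $w_x(x)=w_x(y)$ has modulus $\omega_\xi\le1/(20\xi)$, and $|u(x)-u(y)|\le\omega+\xi$. Hence
\[
-2B\le\partial_t\big(w(x)-w(y)\big)\le\frac{\omega+\xi}{20\xi}+2B-\frac\omega{5\xi}\le\frac1{20}+2B-6(B+1),
\]
which is false. The claim follows.

For $1\le t\le2$ we now have $|u(x)-u(y)|\le\frac1{10}+\lambda|x-y|$ with $\lambda=1+1/(20\ell)$. Suppose that $|u_x|$ attains its supremum $G\ge2\lambda$ at some point. There \eqref{dk} and Lemma \ref{elem}(ii) give $\partial_t|u_x|\le G^2-\frac{10}\pi G^2\le-2G^2$. So $\|u_x(t)\|$ never reaches the barrier $2\lambda+1/(t-1)$, and $\|u_x(2)\|\le2\lambda+1$.
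\end{proof}

Taking $\bar u=0$, we see that $S_tg$ is global for every $g\in C_b^\infty$, and that
\begin{equation}\label{gb}
\|\partial_xS_tg\|\le Ce^{C\|g\|}/t .
\end{equation}

\begin{prop}\label{ana}
Let $u$ be a smooth solution on $[t_0-1/G,t_0]$ with $\|u_x\|\le G$. Then $\|\partial_x^ku(t_0)\|\le(200G)^kk!$ for $k\ge1$. Moreover, for all $j,k\ge0$,
\[
\|\partial_t^j\partial_x^ku(t_0)\|\le(1+\|u(t_0)\|)^{j+1}(CG)^{j+k}(j+k)! .
\]
\end{prop}

\begin{proof}
We may assume $G=t_0=1$. We use the elementary bound
\begin{equation}\label{sum}
\sum_{i=1}^{n}i^{-2}(n+1-i)^{-2}\le14(n+1)^{-2}.
\end{equation}
We show by induction that
\[
\|\partial_x^ku(t)\|\le B_k(t):=\frac{(k-1)!}{k^2}\Big(\frac{200}t\Big)^{k-1}\qquad(0<t\le1).
\]
The case $k=1$ is the hypothesis. Let $k\ge2$. The bound is strict for small $t$, so consider a first contact. By \eqref{sum}, the right side of \eqref{dk} has modulus at most $14kB_k$. By Lemma \ref{elem}(ii) with $\lambda=0$ and $\beta=2B_{k-1}$, the dissipation is at least $2B_k^2/(\pi B_{k-1})\ge200kB_k/(4\pi t)$. Thus
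\[
-\frac{k-1}t\le14k-\frac{200k}{4\pi t},
\]
which is false for $t\le1$.

Now work at $t=1$. Put $c_n=n!/(n+1)^2$, $L=1+\|u(1)\|$ and $R=800$. We claim that $\|\partial_t^j\partial_x^ku\|\le L(KL)^jR^{j+k}c_{j+k}$ for an absolute constant $K$. The case $j=0$ has just been proved. Assume the claim for time derivatives of order at most $j$, and put $n=j+k+1$. We have
\[
\partial_t^{j+1}\partial_x^ku=-\tfrac12\partial_t^j\partial_x^{k+1}(u^2)-\Lambda\partial_t^j\partial_x^ku .
\]
By the Leibniz rule, Vandermonde's identity and \eqref{sum}, the first term is bounded by
\[
\tfrac12L^2(KL)^jR^n\sum_i\binom nic_ic_{n-i}\le7L^2(KL)^jR^nc_n .
\]
Formula \eqref{Lam} gives $\|\Lambda f\|\le C\|f\|^{1/2}\|f''\|^{1/2}$, and $c_{n-1}c_{n+1}\le4c_n^2$. So the second term is bounded by $2CL(KL)^jR^nc_n$. The choice $K=7+2C$ closes the induction.
\end{proof}

By \eqref{gb} and Proposition \ref{ana}, every smooth solution on $(0,\infty)$ is real analytic. Moreover, a bound on $\|u(\tau)\|$ controls all derivatives of $u$ for $t\ge2\tau$.

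\medskip\noindent
{\bf Proof of Theorem \ref{T1}(i).}
Let $u_0=F'\in X$ and $u^\e=S_tu_{0,\e}$, where $u_{0,\e}=\eta_\e*u_0$. For $g\in C_b^\infty$, Lemmas \ref{loc} and \ref{elem}(i) give
\begin{equation}\label{sup}
[u^\e(t)-S_tg]\le[u_{0,\e}-g],\qquad \|u^\e(t)\|\le\|g\|+\sqrt{2[u_{0,\e}-g]/t}.
\end{equation}
With $g=u_{0,1}$, this bounds all derivatives of $u^\e$ for $t\ge\tau>0$, uniformly in $\e$. Also $[u^\e(t)-u^{\e'}(t)]\le2\|F_\e-F_{\e'}\|\to0$. By interpolation, $u^\e$ converges with all derivatives, uniformly for $t\ge\tau$, to a smooth solution $u$ on $(0,\infty)$. It converges in $C([0,T];X)$ as well. We write $u(t)=S_tu_0$. This solution is analytic, and \eqref{sup} holds for $u$ and $u_0$.

By \eqref{V}, $\|N[u^\e](t)-N[u^{\e'}](t)\|\le2\|F_\e-F_{\e'}\|$. So $N[u^\e]$ converges uniformly to a function $N$ that is bounded on bounded time intervals, with $\|N(t)\|\to0$ as $t\to0$. For $0<\tau<t$,
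\[
N(t)=e^{-(t-\tau)\Lambda}N(\tau)+\frac12\int_\tau^te^{-(t-s)\Lambda}u(s)^2ds .
\]
Letting $\tau\to0$ gives $N=N[u]$, and \eqref{Duh} follows. The boundedness of $N[u](T+1)$ implies \eqref{L2}, because $P_s(x)\ge c_T>0$ for $1\le s\le T+1$ and $|x|\le1$.

For another datum $\tilde u_0\in X$ and $t\le T$, estimates \eqref{sup} and \eqref{gr} give
\[
\|S_tu_0-S_t\tilde u_0\|_X\le2[u_0-u_{0,\e}]+C(\e,T,u_0)\|u_0-\tilde u_0\|_X .
\]
This proves the continuous dependence.

Finally, let $u_0\in B^s_{\infty,\infty}$, where we may assume $-1<s<0$. The partial sum $g_j=\sum_{k\le j}\phi_k*u_0$ satisfies $\|g_j\|\le C2^{-sj}$ and $[u_0-g_j]\le C2^{-(1+s)j}$. For $t\le1$ use \eqref{sup} with $2^j\simeq t^{-1/(1-s)}$. We obtain $\|u(t)\|\le Ct^{s/(1-s)}$, which is square integrable.
\hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{T1}(iii).}
Let $A>0$ and put $\alpha_j=\sum_{k\ge0}2^{-|j-k|}\|\phi_k*u_0\|\le3A$. The partial sums $g_j$ satisfy $\|g_0\|\le A$ and
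\[
\|g_j'\|\le C_02^j\alpha_j,\qquad [u_0-g_j]\le C_02^{-j}\alpha_j .
\]

Fix $T>0$. If $6C_0AT>1$, then \eqref{sup} with $g=g_0$ gives $\|u(t)\|\le CA$ on $[T/2,T]$, and we put $\bar u=0$. Otherwise let $j\ge0$ be the largest integer with $6C_0A2^jT\le1$, and put $\bar u=S_tg_j$. Then on $[T/2,T]$, by \eqref{ole} and \eqref{sup},
\[
\|\bar u_x\|\le1/T,\qquad (u-\bar u)_x\le3/T,\qquad [u-\bar u]\le CA^2T .
\]
Lemma \ref{elem}(i) gives $\|u-\bar u\|\le CA$. In both cases Proposition \ref{grad} on $[T/2,T]$ yields $\|u_x(T)\|\le Ce^{CA}/T$. Proposition \ref{ana} then gives \eqref{exp}.

Next we claim that
\begin{equation}\label{env}
\sup_{t\ge0}\|\phi_j*u(t)\|\le Ce^{CA}\alpha_j .
\end{equation}
For $j=0$ the left side is at most $C\|g_0\|+C[u_0-g_0]\le C\alpha_0$. Let $j\ge1$. If $2C_02^j\alpha_jt\le1$, then by \eqref{ole} and \eqref{sup},
\[
\|\phi_j*u(t)\|\le C2^j[u(t)-S_tg_j]+C2^{-j}\|\partial_xS_tg_j\|\le C\alpha_j .
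\]
For larger $t$, \eqref{exp} gives $\|\phi_j*u(t)\|\le Ce^{CA}/(2^jt)\le Ce^{CA}\alpha_j$. This proves \eqref{env}.

The bound in $\widetilde L^\infty B^0_{\infty,q}$ follows. So does the continuity in time, because each $\phi_j*u$ is continuous with values in $L^\infty$, and $\alpha_j\to0$ under \eqref{tail}. By \eqref{env} and \eqref{exp} with $k=2$, we have $\|\phi_j*u(t)\|\le C(A)\min\{1,(2^jt)^{-2}\}$ for $j\ge1$. This gives the bound in $\widetilde L^1(0,T;B^1_{\infty,\infty})$.
\hfill$\Box$

\section{Uniqueness of weak solutions}

We compare the mollification of a weak solution with the smooth solution issuing from the mollified datum.

\begin{lem}\label{W}
Let $u$ be any weak solution on $(0,T)$, and put
\[
U^\e=S_tu_{0,\e},\qquad W=\eta_\e*N[u]-N[U^\e],\qquad R_\e=\tfrac12\big((u^2)_\e-u_\e^2\big)\ge0 .
\]
Then $W\ge0$, $W(0)=0$, $W_x=U^\e-u_\e$, and
\begin{equation}\label{Weq}
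W_t+u_\e W_x+\tfrac12W_x^2+\Lambda W=R_\e .
\end{equation}
\end{lem}

\begin{proof}
The kernel $P_t*\eta_\e$ and all its derivatives are $O((1+x^2)^{-1})$ for $t\le T$. By \eqref{L2}, $W$ is therefore continuous, absolutely continuous in $t$, and bounded with all its $x$-derivatives. Equation \eqref{Duh} gives $W_x=U^\e-u_\e$. Moreover $W_t+\Lambda W=\frac12((u^2)_\e-(U^\e)^2)$, which is \eqref{Weq}. Lemma \ref{max} applied to $-W$ gives $W\ge0$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{T1}(ii).}
Let $u\in L^2(0,T;\bmo)$ be a weak solution with datum $u_0\in X$. Since $2R_\e$ is a local variance of $u$, for $\e\le1/2$ we have
\[
0\le R_\e\le\kappa(t):=C\|u(t)\|_\bmo^2\in L^1(0,T),\qquad R_\e\to0\ \text{ a.e.}
\]
Fix $t_0\in(0,T]$ and a probability density $\varphi\in C_c^\infty(\R)$. Let $\rho$ solve the adjoint problem
\[
-\rho_t-(u_\e\rho)_x+\Lambda\rho=0\quad(0<t<t_0),\qquad\rho(t_0)=\varphi .
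\]
The coefficient $u_\e$ lies in $C([0,T];C_b^k)$ for all $k$. Vanishing viscosity and the $L^1$ estimates for $\partial_x^k\rho$ therefore give a solution in $C^1([0,t_0];W^{k,1})$ for all $k$, with $\rho\ge0$ and $\int\rho\,dx=1$. Multiplying \eqref{Weq} by $\rho$ and integrating, we obtain
\begin{equation}\label{dual}
\int\varphi W(t_0)\,dx+\frac12\int_0^{t_0}\!\!\int\rho\,(U^\e-u_\e)^2=\int_0^{t_0}\!\!\int\rho R_\e\le\|\kappa\|_{L^1}.
\end{equation}
We show that $\iint\rho R_\e\to0$, although $\rho$ depends on $\e$.

Fix $\tau\in(0,t_0)$. Below, $C_\tau$ is independent of $\e$. By \eqref{sup}, $\|U^\e(t)\|\le C_\tau$ for $t\ge\tau$. Since $W\ge0$, \eqref{dual} implies $\int_\tau^{t_0}\!\int\rho u_\e^2\le C_\tau$. Proposition \ref{ent}, with time reversed and $m=-u_\e\rho$, now gives
\[
\int_\tau^{t_0}\!\!\int\Phi(\rho)\le C_\tau .
\]
Let $\chi$ be smooth with $0\le\chi\le1$, equal to $0$ on $[-\frac12,\frac12]$ and to $1$ outside $[-1,1]$. Testing the equation for $\rho$ with $\chi(x/L)$, for large $L$, gives
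\[
\int_{|x|>L}\rho(t)\,dx\le\frac CL\int_\tau^{t_0}\!\!\int\rho\,(1+|u_\e|)\le\frac{C_\tau}L\qquad(\tau\le t\le t_0).
\]
We split the domain according to $t<\tau$, $\kappa>K$, $|x|>L$, $\rho>\lambda$, and the remainder. Since $\Phi(\lambda)/\lambda$ increases to infinity,
\[
\int_0^{t_0}\!\!\int\rho R_\e\le\int_0^\tau\kappa+\int_{\{\kappa>K\}}\kappa+KC_\tau\Big(\frac1L+\frac\lambda{\Phi(\lambda)}\Big)+\lambda\int_0^T\!\!\int_{-L}^LR_\e .
\]
The last term vanishes as $\e\to0$, by dominated convergence. Then let $L,\lambda\to\infty$, and finally $K\to\infty$ and $\tau\to0$. This shows that $\int\varphi W(t_0)\to0$.

As $W\ge0$ and $\varphi$ is arbitrary, $W(t_0)\to0$ in $L^1_{\rm loc}$. Hence $U^\e(t_0)-u_\e(t_0)\to0$ in the sense of distributions, that is, $u(t_0)=S_{t_0}u_0$.

If $u\in C([0,T];X)\cap L^2_{\rm loc}((0,T];\bmo)$, the case just proved gives $u(t)=S_{t-\tau}u(\tau)$ for $0<\tau<t$. Let $\tau\to0$ and use the continuous dependence.
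\hfill$\Box$

\section{Solvability criterion and examples}

The following lemma is an approximate upper bound of Hopf--Lax type.

\begin{lem}\label{HL}
Let $g,F\in C_b^\infty$ with $F\ge-D$, $D\ge0$. Put $u=S_t(g+F')$, $\bar u=S_tg$ and $V=e^{-t\Lambda}F-N[u]+N[\bar u]$. Then for $0<t\le1$ and $x,y\in\R$,
\[
V(t,x)\le F(y)+\frac{(x-y)^2}t+C\big(\sqrt{Dt}+t^{1/3}\big),
\]
where $C$ depends only on upper bounds for $\|g\|$ and $\|F_+\|_{L^1_\ul}$.
\end{lem}

\begin{proof}
We have $-D\le V\le e^{-t\Lambda}F_++t\|g\|^2/2$, so $\|V_+(t)\|_{L^1_\ul}\le C$. By \eqref{ole} and \eqref{gb}, $V_{xx}\le C/t$. Let $\Omega$ be the oscillation of $V(t)$, and let $h=\sup V(t)$. Lemma \ref{elem}(i) gives $\|V_x\|\le C\sqrt{\Omega/t}$.

Suppose that $h\ge\max\{D,1\}$. Then $\Omega\le2h$, so $V\ge h/4$ on an interval of length $c\sqrt{ht}$. The bound on $V_+$ forces $h\le Ct^{-1/3}$. In every case, therefore, $\Omega\le2D+Ct^{-1/3}$. By \eqref{Lam},
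\[
-\Lambda V\le\frac1\pi\int_0^\infty\min\Big\{\frac Ct,\frac{2\Omega}{z^2}\Big\}dz\le C\big(\sqrt{D/t}+t^{-2/3}\big).
\]
With $\sigma=(x-y)/t$, \eqref{V} gives
\[
\frac d{ds}V(s,y+\sigma s)=(\sigma-\bar u)V_x-\tfrac12V_x^2-\Lambda V\le\sigma^2+\|g\|^2-\Lambda V .
\]
Integration over $0<s<t$ finishes the proof.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{T2}.}
Clearly (c) implies (a). Let $K$ be the bounded, compactly supported function with $K'=\delta_0-\eta$.

\smallskip
\emph{{\rm(a)} implies {\rm(b)}.} We may assume $T\le1$. Write $u_0=g+F'$ with $g=\eta*u_0$ and $F=K*u_0$. We have
\[
\partial_t(K*u)=-\tfrac12(u^2-\eta*u^2)-(\Lambda K)*u .
\]
The kernel $\Lambda K$ has a bounded Fourier transform and is $O(x^{-2})$ at infinity, so convolution with it preserves \eqref{L2}. Thus $K*u$ and its time derivative are integrable on $(0,T)\times I$, uniformly for $|I|=1$. Hence $F\in L^1_\ul$.

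The function $v=e^{-t\Lambda}F-N[u]$ is bounded in $L^1_\ul$, and tends to $F$ in $L^1_{\rm loc}$ as $t\to0$. Lemma \ref{W} gives $v_\e\le e^{-t\Lambda}F_\e-N[U^\e]$. Apply Lemma \ref{HL} to $g_\e,F_\e$ and use $N[\bar u]\ge0$. With $D_\e=\max\{0,-\inf F_\e\}$ we get
\[
v_\e(t,x)\le F_\e(y)+\frac{(x-y)^2}t+C\big(\sqrt{D_\e t}+t^{1/3}\big).
\]
If $D_\e>0$, choose $y$ with $F_\e(y)\le1-D_\e$, and integrate over $x\in[y,y+1]$ at $t=T/2$. This gives $D_\e\le C+C\sqrt{D_\e}$. So $D_\e$ is bounded, and $F$ is essentially bounded below.

Now let $\e\to0$ at Lebesgue points $x$ of $v(t)$ and $y$ of $F$, and then let $y\to x$. We obtain $v(t,x)\le F_*(x)+Ct^{1/3}$ for a.e. $x$, where
\[
F_*(x)=\lim_{r\to0}\operatorname*{ess\,inf}_{|y-x|<r}F(y).
\]
As $t\to0$ this yields $F\le F_*$ a.e. The function $F_*$ is lower semicontinuous, and $F_*\le F$ at Lebesgue points. So $F=F_*$ a.e., and (b) holds.

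\smallskip
\emph{{\rm(b)} implies {\rm(c)}.} Since $g=\eta*g+(K*g)'$ and $K*g$ is bounded and continuous, we may assume $g\in C_b^\infty$. Choose $F_n\in C_b^\infty$ increasing pointwise to $F$. Let $u_n,V_n$ be the functions of Lemma \ref{HL} for $g,F_n$. By \eqref{V}, $V_n$ increases with $n$, and
\begin{equation}\label{Vn}
\inf F_1\le V_n(t)\le e^{-t\Lambda}F+t\|g\|^2/2 .
\end{equation}
Thus $[u_n(t)-\bar u(t)]$ is bounded for each $t>0$, and so is $\|u_n(t)\|$, by \eqref{ole} and Lemma \ref{elem}(i). Consequently $V_n$ converges in $C^\infty_{\rm loc}((0,\infty)\times\R)$ to a function $V$. The function $u=\bar u+V_x$ is a smooth, hence analytic, solution on $(0,\infty)$. For $0<\tau<t$,
\[
V(t)=e^{-(t-\tau)\Lambda}V(\tau)-\frac12\int_\tau^te^{-(t-s)\Lambda}(u^2-\bar u^2)\,ds .
\]
By $V\ge V_n$ and \eqref{Vn}, the first term on the right tends to $e^{-t\Lambda}F$ as $\tau\to0$. Hence $V=e^{-t\Lambda}F-N[u]+N[\bar u]$. In particular $N[u](t)$ is bounded for each $t>0$, which gives \eqref{L2}. Differentiation in $x$ gives \eqref{Duh}.

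\smallskip
\emph{The Besov range.} If $s>\frac1p-1$, or $s=\frac1p-1$ and $q=1$, then $B^s_{p,q}\subset B^{-1}_{\infty,1}\subset X$. For the remaining indices, let
\[
F(x)=-\sum_{j\ge1}j^{-1}\eta(2^jx).
\]
Then $\|\phi_k*F'\|_{L^1}\le C\sum_jj^{-1}2^{-|j-k|}\le C/(1+k)$. So $F'\in B^0_{1,r}\subset B^{1/p-1}_{p,r}$ for all $r>1$, and therefore $F'\in B^s_{p,q}$. Since $F(x)\to-\infty$ as $x\to0$, condition (b) fails.

The assertion on measures is proved in Section 6.
\hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{T3}.}
(i) Let $H$ be the periodic Hilbert transform, so that $\Lambda=\partial_xH$, and let $\langle\cdot\rangle$ denote the mean over a period. Starting from $f_1=0$, we construct real trigonometric polynomials $f_n$ of mean zero with
\[
s_n:=1-Hf_n-\tfrac12f_n^2>0 .
\]
Given $f_n$, the function $\sigma_n=\min\{1,s_n/(2+|f_n|)\}$ is continuous and positive. Choose a trigonometric polynomial $a_n$ with
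\[
\frac{\e\sigma_n}{2\sqrt n}\le a_n\le\frac{\e\sigma_n}{\sqrt n}.
\]
Choose an integer $k_n>\max\{8k_{n-1},2\deg a_n\}$, with $k_0=1$, and put $f_{n+1}=f_n+a_n\cos(k_nx)$. Then $Hf_{n+1}=Hf_n+a_n\sin(k_nx)$, so
\[
s_{n+1}\ge s_n-a_n\big(\tfrac32+|f_n|\big)>0 .
\]

From $\langle s_n\rangle>0$ we get $\langle f_n^2\rangle<2$. The increments are orthogonal, so $\sum\langle a_n^2\rangle\le4$ and $f_n$ converges in $L^2_{\rm loc}$ to some $f$. Hence $\sigma_n$ converges in measure to $\sigma=\min\{1,s/(2+|f|)\}$, where $s=1-Hf-f^2/2$. Since $\sum n^{-1}\langle\sigma_n^2\rangle<\infty$ and $\langle\sigma_n^2\rangle\to\langle\sigma^2\rangle$, we must have $\sigma=0$. That is,
\[
\tfrac12f^2+Hf=1\quad\text{a.e.}
\]

Differentiation shows that $f$ is a stationary weak solution. By the M.~Riesz theorem, $f\in L^p_{\rm loc}$ implies $f\in L^{2p}_{\rm loc}$, so $f\in L^p_{\rm loc}$ for all $p<\infty$. The $n$-th increment has spectrum in $\{k_n/2\le|\xi|\le2k_n\}$ and is bounded by $\e/\sqrt n$. This gives \eqref{tail} and the Besov bounds.

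If $f$ were smooth, multiplying the equation by $f$ would give $\langle f\Lambda f\rangle=0$, and so $f=0$. But $\langle f^2\rangle=2$. Thus $f$ and $S_tf$ are distinct weak solutions, and by Theorem \ref{T1}(iii) both lie in $C([0,T];B^0_{\infty,q})$ for $q>2$. For $q\le2$, uniqueness follows from Theorem \ref{T1}(ii), because $B^0_{\infty,2}\subset\bmo$.

\smallskip
(ii) Apply the construction for (b)$\Rightarrow$(c) with $g=0$, $F(0)=-1$ and $F=0$ elsewhere. Then $u_0=0$. The function $V$ is bounded, so $\|u(t)\|\le Ct^{-1/2}$ by Lemma \ref{elem}(i). Lemma \ref{HL} gives $V(t,0)\le-1+Ct^{1/3}$, while $V\ge V_n$ gives $\liminf_{t\to0}V(t,1)\ge0$. Hence $u=V_x\not\equiv0$.

\smallskip
(iii) Take $g=0$, $F=A\cos x-A$, $x=0$, $y=\pi$ and $t_0=\pi^2/A$ in Lemma \ref{HL}. We get $V(t_0,0)\le-A+C$, whereas $V(0,0)=0$. Let $G=\max_{t\le t_0}\|u_x(t)\|\ge A$. Since $u$ is odd, for $t\le t_0$ we have
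\[
-V_t(t,0)=\Lambda V(t,0)\le\frac1\pi\int_0^\infty\frac{\min\{Gz^2,2Az,4A\}}{z^2}\,dz=\frac{2A}\pi\Big(2+\log\frac GA\Big).
\]
Integration over $(0,t_0)$ gives $G\ge cAe^{A/2\pi}$. For large $A$ this exceeds $2A$. By \eqref{ole}, the maximum is then attained at a time $t\ge1/(2A)$, which proves (iii).
\hfill$\Box$

\section{Large time behavior}

We first obtain the bound
\begin{equation}\label{L1}
\|u(t)\|_{L^1}\le\|u_0\|_{L^1}.
\end{equation}
For $u_0\in C_b^\infty\cap L^1$, we have Kato's inequality $\partial_t|u|+\frac12\partial_x(u|u|)+\Lambda|u|\le0$. Test it with $\zeta=(1+x^2/L^2)^{-1}$, which satisfies $|\zeta'|+|\Lambda\zeta|\le2\zeta/L$. Gronwall's inequality and $L\to\infty$ give \eqref{L1}. For $u_0\in L^1$ it follows by mollification and Fatou's lemma.

Now let $u_0=\mu_1-\mu_2$ be the Jordan decomposition of a finite measure. In the proof of Theorem \ref{T2} take $g=0$ and
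\[
F_n(x)=\int\Big\{\mu_1\big((-\infty,x-\tfrac zn)\big)-\mu_2\big((-\infty,x+\tfrac zn]\big)\Big\}\eta(z-2)\,dz .
\]
These functions increase to a lower semicontinuous primitive of $u_0$, and $\|F_n'\|_{L^1}$ is at most the total variation of $u_0$. So the resulting solution satisfies \eqref{L1} with the total variation on the right. The following proof covers both cases.

\medskip\noindent
{\bf Proof of \eqref{large}.}
By \eqref{L1}, \eqref{ole} and Lemma \ref{elem}(i), $\|u(t)\|\le Ct^{-1/2}$. In particular $\int_0^1\|u\|_{L^2}^2dt<\infty$. Estimate \eqref{gb} on $[t/2,t]$ and Proposition \ref{ana} give $\|\partial_x^nu(t)\|\le C_nt^{-n}$ for $t\ge1$.

For $2\le r\le\infty$ and $n>2i$, the Gagliardo--Nirenberg inequality reads
\[
\|\partial_x^iu\|_{L^r}\le C\|u\|_{L^1}^{1-\theta}\|\partial_x^nu\|^\theta,\qquad\theta=\frac{i+1-1/r}{n+1}.
\]
Take $n$ large, and apply the Leibniz rule with $r=2p$. For every $\delta>0$, $k\ge0$ and $1\le p\le\infty$ we obtain
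\[
\|\partial_x^k(u^2)(t)\|_{L^p}\le Ct^{-k-2+\frac1p+\delta}\qquad(t\ge1).
\]
Splitting the integral in \eqref{Duh} at $t/2$, we get for $t\ge2$
\begin{align*}
\|\partial_x^k(u(t)-e^{-t\Lambda}u_0)\|_{L^p}
&\le Ct^{-k-2+\frac1p}\int_0^{t/2}\|u^2\|_{L^1}d\tau+\int_{t/2}^t\|\partial_x^{k+1}(u^2)\|_{L^p}d\tau\\
&\le Ct^{-k-2+\frac1p+\delta}.
\end{align*}
For the linear part, scaling and dominated convergence give
\[
t^{k+1-\frac1p}\|\partial_x^k(e^{-t\Lambda}u_0-MP_t)\|_{L^p}\le\int\big\|P_1^{(k)}(\cdot-y/t)-P_1^{(k)}\big\|_{L^p}\,d|u_0|(y)\to0 .
\]
Choosing $\delta<1$, we obtain \eqref{large} with $\partial_x^k$ in place of $\Lambda^\alpha$, for every integer $k\ge0$. The general case follows from $\|\Lambda^\alpha f\|_{L^p}\le C\|f\|_{L^p}^{1-\alpha/k}\|\partial_x^kf\|_{L^p}^{\alpha/k}$ with $k>\alpha$. This completes the proofs of Theorems \ref{T1} and \ref{T2}.
\hfill$\Box$

\end{document}
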